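\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\fc}{\mathfrak{c}}
\newcommand{\spec}{\mathrm{spec}(\mathfrak{a})}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{^\smallfrown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Mad spectra at successors of singular cardinals\footnote{2020 AMS subject classification 03E17, 03E35}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
It is consistent relative to ZFC that there is a maximal almost disjoint family of size $\aleph_\omega$ and none of size
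$\aleph_{\omega+1}$. This answers a question of Raghavan without large cardinals. More generally, we determine
which sets of cardinals containing $\aleph_1$ can be forced to be the mad spectrum over a model of GCH.
\end{abstract}

\section{Introduction}

Hechler \cite{hechler} began the study of the \emph{mad spectrum} $\spec$, the set of cardinalities of infinite maximal almost
disjoint (mad) families of subsets of $\omega$. The spectrum consists of uncountable cardinals. Its largest element is $\fc$, and so
has uncountable cofinality. Hechler proved that the spectrum is closed under singular limits. Call a set of uncountable cardinals
\emph{admissible} if it is closed under singular limits and has a largest element of uncountable cofinality.

Blass \cite{blass} showed that under GCH many admissible sets $C$ become the spectrum in a ccc extension. One of his
assumptions was
\begin{equation}
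\tag{S} \text{if $\nu\in C$ and $\cf(\nu)=\omega$, then $\nu^+\in C$.}
\end{equation}
Raghavan asked whether (S) is necessary, and in particular whether the spectrum can contain $\aleph_\omega$ and omit
$\aleph_{\omega+1}$. Shelah and Spinas \cite{ss} removed several of Blass's assumptions, and they stated their theorems without (S).
However, Schembecker \cite{schembecker} found that one step of their argument, the choice of new coordinates,
cannot be carried out at such cardinals $\nu^+$ under GCH. He obtained a positive answer from CH and
$\aleph_\omega^{\aleph_0}=\aleph_{\omega+2}$, a failure of the singular cardinals hypothesis, and left open whether large cardinals
are needed. For partitions of the real line into Borel sets they are needed, by a theorem of Brian \cite{brian:spectrum}.
For mad families they are not.

\begin{theorem}
\label{t1}
Assume GCH. There is a ccc extension in which $\spec=\{\aleph_1,\aleph_\omega,\aleph_{\omega+2}\}$.
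\end{theorem}

In fact, for sets containing $\aleph_1$ the classical restrictions are the only ones.

\begin{theorem}
\label{t2}
Assume GCH, and let $C$ be a set of cardinals with $\aleph_1\in C$. There is a ccc extension in which $\spec=C$ if and only if
$C$ is admissible.
\end{theorem}

\noindent The forcing is a finite support product of Hechler's posets, as in \cite{blass, ss}, and the theorem confirms the statement
made in \cite{ss} for this case. Following the product by an iteration of small posets, we can also raise the minimum.

\begin{theorem}
\label{t3}
Assume GCH. Let $C$ be an admissible set such that $\theta=\min C$ is regular, $\cf(\max C)\geq\theta$, and $\nu^+\in C$ whenever
$\nu\in C$ and $\omega<\cf(\nu)<\theta$. There is a ccc extension in which $\spec=C$.
\end{theorem}

\noindent This covers every admissible set of cardinals below $\aleph_{\omega_1}$ whose minimum is regular. We do not treat singular
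minima, and we do not know whether the last assumption can be dropped.

Cardinals are usually kept out of the spectrum by an isomorphism-of-names argument; see \cite{brendle}. One copies a typical
member of an almost disjoint family to coordinates which the family does not use. If the family has size $\aleph_{\omega+1}$ and
depends on $\aleph_\omega$ many coordinates, then every countable set of these coordinates may already lie in the support of a member.
We allow this to happen, and let a Cohen real choose the coordinates of the copy among the used ones. The copy and a given
member then need not be jointly generic. But a condition forcing two members to be almost disjoint mentions only finitely many
coordinates, and the Cohen real can be steered so that this one condition is respected. This turns out to be enough.

Our notation is that of \cite{jech}. Stronger conditions are smaller, $\bC=\omega^{<\omega}$ is the Cohen poset, and $x\perp y$ means
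that $x\cap y$ is finite. Names for subsets of $\omega$ are nice names.

\section{The forcing associated with $C$}

Assume GCH and fix a set $C$ as in Theorem~\ref{t3}. Let $\theta=\min C$ and $\chi=\max C$, so that $\theta^{<\theta}=\theta$ and
$\chi^{<\theta}=\chi$. A set is \emph{small} if it has size $<\theta$.

List $C$, with repetitions allowed, as $\{\mu_c:c\in\chi\}$. The set $I_c=\{c\}\times\mu_c$ is a \emph{fiber}, and $(c,0)$ is its \emph{base point}.
The elements of $I=\bigcup_cI_c$ are the \emph{lower points}. To each $i\in I$ attach a variable $a_i$ ranging over subsets of $\omega$.
A \emph{clause} is an expression of one of the forms
$$k\in a_i,\qquad k\notin a_i,\qquad a_i\cap a_j\subset n,$$
where $k,n\in\omega$ and, in the last form, $\{i,j\}$ is an unordered pair of distinct points of one fiber. A set $h$ of clauses is
\emph{saturated} if it contains $k\notin a_i$ whenever it contains $a_i\cap a_j\subset n$ and $k\in a_j$ with $k\geq n$. Let $\bH$ be the
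set of finite, satisfiable, saturated sets of clauses, ordered by reverse inclusion. This is a presentation of the finite support
product of Hechler's posets \cite{hechler}, one for each fiber.

A finite set $h$ of clauses is satisfiable exactly when it is satisfied by its \emph{minimal assignment}, which puts $k$ into $a_i$ only
if $h$ demands it. In that case its least saturated superset, its \emph{saturation}, belongs to $\bH$. A $\Delta$-system argument shows that
$\bH$ is ccc.

We now add small $\sigma$-centered posets, each of which remembers only a small part of the construction.

\begin{definition}
We build a continuous increasing sequence $\langle T_\alpha:\alpha\leq\theta\rangle$ with $T_0=I$, and write $T=T_\theta$. Each $t\in T$ has
a small \emph{memory} $m(t)\subset T$. A set $A\subset T$ is \emph{closed} if $m(t)\subset A$ for all $t\in A$.
\begin{enumerate}
\item A base point has empty memory. The memory of any other lower point consists of the base point of its fiber.
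\item Suppose that $S\subset T_\alpha$ is small and closed, $0<\kappa<\theta$ is a cardinal, and $\dot Q$ is a nice $\bP(S)$-name for a
$\sigma$-centered preorder on $\kappa$. Then $T_{\alpha+1}\setminus T_\alpha$ contains $\chi$ many points $t$ with $m(t)=S$,
$\kappa_t=\kappa$ and $\dot Q_t=\dot Q$. All points of $T\setminus I$ arise in this way; they are the \emph{upper points}.
\item For a closed set $A$, a condition in $\bP(A)$ is a pair $p=(p^0,p^1)$, where $p^0\in\bH$ mentions only points of $A$, and $p^1$ is a
finite partial function on $A\setminus I$ with $p^1(t)\in\kappa_t$. For closed $B$, the condition $p\rest B$ is obtained by deleting the
clauses and values which mention a point outside $B$.
\item $q\leq p$ if $q^0\supset p^0$, $\dom(q^1)\supset\dom(p^1)$, and for each $t\in\dom(p^1)$ the condition $q\rest m(t)$ forces in
$\bP(m(t))$ that $q^1(t)\leq p^1(t)$ in $\dot Q_t$.
\end{enumerate}
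Let $\bP=\bP(T)$.
\end{definition}

We have $|T|=|\bP|=\chi$. Unions and intersections of closed sets are closed. Every small subset of $T$ is contained in a small closed subset
$S$ of some $T_\alpha$ with $\alpha<\theta$, and then $\bP(S)$ is small.

\begin{lemma}
\label{complete}
If $A$ is closed then $\bP(A)$ is a complete suborder of $\bP$, and for $p\in\bP$ every extension of $p\rest A$ in $\bP(A)$ is compatible with $p$.
\end{lemma}

\begin{proof}
The map $p\mapsto p\rest A$ preserves the order and fixes $\bP(A)$, so it suffices to prove the second statement. Let $q\leq p\rest A$ be in $\bP(A)$.
The minimal assignment of $q^0\cup p^0$ agrees with that of $q^0$ on $A$ and with that of $p^0$ outside $A$. The only clause it could violate is therefore
a clause $a_i\cap a_j\subset n$ of $p^0$ with $i\in A$ and $j\notin A$. But if $k\geq n$ and $p^0$ contains $k\in a_j$, then
$k\notin a_i$ is a clause of $p\rest A$, and so of $q$. Thus $q^0\cup p^0$ is satisfiable. Its saturation, together with
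$q^1\cup p^1\rest(T\setminus A)$, is a common extension of $p$ and $q$.
\end{proof}

The same proof applies to a closed set $A$ in a generic extension of $V$, provided that $\bP$ remains the ground model poset and $\bP(A)$
denotes the set of its conditions which mention only points of $A$. We will need this in the Cohen extension.

For a generic filter $G\subset\bP$ write $G\rest A=G\cap\bP(A)$. The filter $G$ gives each variable a value, again denoted by $a_i$,
and these sets satisfy all clauses occurring in $G$. By the lemma, if the upper points are listed in the order of their appearance,
then $\bP$ is $\bH$ followed by the finite support iteration of the posets $\dot Q_t$. Hence $\bP$ is ccc and it forces $\fc\leq\chi$.

Suppose that $A'\subset A$ are closed sets with the same lower points. The conditions of $\bP(A)$ have the form $p\conc u$, where $p\in\bP(A')$ and
$u$ is a finite partial function on $A\setminus A'$. In $V[G\rest A']$, order these functions by setting $v\leq u$ if
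$p\conc v\leq p\conc u$ for some $p\in G\rest A'$. Call the resulting poset $Q(A/A')$. It is the finite support iteration of the posets
$\dot Q_t$ for $t\in A\setminus A'$, its underlying set belongs to $V$, and $\bP(A)$ is equivalent to $\bP(A')*\dot Q(A/A')$.

\begin{lemma}
\label{factor}
Let $A'\subset A$ be as above, and let $B$ be a closed set with $A\cap B\subset A'$. The filter on $Q(A/A')$ given by $G$ is generic over
$V[G\rest(A'\cup B)]$.
\end{lemma}

\begin{proof}
For $t\in A\setminus A'$ we have $m(t)\cap(A'\cup B)\subset A'$. So for $p\in\bP(A'\cup B)$, the truth of $p\conc v\leq p\conc u$ depends only on
$p\rest A'$. It follows that $Q((A\cup B)/(A'\cup B))=Q(A/A')$.
\end{proof}

The next lemma is essentially Hechler's.

\begin{lemma}
\label{easy}
$\bP$ forces $C\subset\spec\subset[\theta,\chi]$.
\end{lemma}

\begin{proof}
Fix $c\in\chi$. By density the sets $a_i$ for $i\in I_c$ are infinite and pairwise almost disjoint. Suppose that in $V[G]$ an infinite set $y$ is
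almost disjoint from all of them. Find a small closed set $A$, a $\bP(A)$-name $\dot y$ for $y$, a point $i\in I_c\setminus A$, and a condition $p\in G$ forcing
$\dot y\cap\dot a_i\subset n$ for some $n$. Choose $k\in y$ larger than $n$ and than all numbers occurring in $p^0$, such that $k\notin a_j$ for every
$j\in I_c$ mentioned in $p$. Let $q\in G\rest A$ extend $p\rest A$ and force $k\in\dot y$. The set $q^0\cup p^0$ remains satisfiable when the clause
$k\in a_i$ is added, since all its clauses mentioning $i$ come from $p^0$. As in Lemma~\ref{complete} we obtain an extension of $p$ forcing
$k\in\dot y\cap\dot a_i$, a contradiction. So $\mu_c\in\spec$.

An infinite almost disjoint family of size $<\theta$ belongs to $V[G\rest S]$ for some small closed $S$. The usual poset adding an infinite set almost
disjoint from it is small and $\sigma$-centered, so it is isomorphic to some $Q_t$ with $m(t)=S$. Thus the family is not maximal in $V[G]$.
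\end{proof}

\begin{definition}
Let $J\subset T$ be closed. An injection $e:J\to T$ is an \emph{embedding} if
\begin{enumerate}
\item it sends lower points to lower points, and upper points $t$ to upper points with $\kappa_{e(t)}=\kappa_t$;
\item $m(e(t))=e[m(t)]$ for all $t\in J$;
\item the renaming $p\mapsto e(p)$ of the points in a condition is an isomorphism of $\bP(J)$ onto $\bP(e[J])$.
\end{enumerate}
\end{definition}

By the first two items, the range of $e$ is closed, and two lower points share a fiber exactly when their images do. For a $\bP(J)$-name $\dot x$
we write $e(\dot x)$ for its image, and we let $e^{-1}G=\{p\in\bP(J):e(p)\in G\}$.

\section{Generic limits of embeddings}

In this section $\tau>\theta$ is a regular cardinal, $J$ is an infinite small closed set, and $\langle e_\xi:\xi\in\tau\rangle$ is a sequence of embeddings
of $J$, not necessarily distinct. Their ranges need not contain a $\Delta$-system of size $\tau$. We use instead a simple form of
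Shelah's weak $\Delta$-system lemma; compare \cite{shelah} and its use in \cite{ss}, and the threads of \cite{schembecker}.

\begin{definition}
Let $E\subset\tau$. A partial function $r$ from $J$ to $T$ is a \emph{root} of $E$ if for every small set $B$ there are $\tau$ many
$\xi\in E$ such that $r\subset e_\xi$ and $e_\xi[J\setminus\dom(r)]\cap B=\emptyset$.
\end{definition}

A root of $E$ is also a root of $\tau$. It extends every function $g$ which is contained in all $e_\xi$ for $\xi\in E$, as we see by taking
$B=\ran(g)$.

\begin{lemma}
\label{root}
Every set $E\subset\tau$ of size $\tau$ has a root.
\end{lemma}

\begin{proof}
Otherwise choose for each partial function $r$ a small set $B_r\subset T$ witnessing that $r$ is not a root. Since $\theta$ is regular and
$\theta^{<\theta}=\theta$, there is a set $W\subset T$ of size $\leq\theta$ such that $B_r\subset W$ whenever $\ran(r)\subset W$. There are at most $\theta$ such
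functions $r$. So for one of them, $e_\xi\cap(J\times W)=r$ holds for $\tau$ many $\xi\in E$. For these $\xi$ the set $e_\xi[J\setminus\dom(r)]$ misses $W$,
and hence $B_r$. This contradicts the choice of $B_r$.
\end{proof}

We come to the main lemma.

\begin{lemma}
\label{limit}
Suppose that $Z_0\subset Z_1\subset\dots$ are closed sets with $|Z_n|^{|J|}<\tau$, and that all the embeddings $e_\xi$ map into $Z=\bigcup_nZ_n$.
There are a small closed set $S\subset Z$ and a $\bC$-name $\dot e$ for an embedding of $J$ into $S$ with the following properties.
\begin{enumerate}
\item $\bC\times\bP$ forces that $\dot e^{-1}\dot G$ is $\bP(J)$-generic over $V$.
\item Let $\dot\cX$ be a $\bP(J)$-name for a family of subsets of $\omega$, and let $\dot y$ be a $\bP$-name for a subset of $\omega$. If
$$\bP\Vdash\exists x\in e_\xi(\dot\cX)\ \ x\perp\dot y$$
for all but fewer than $\tau$ many $\xi$, then
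$$\bC\times\bP\Vdash\exists x\in\dot\cX[\dot e^{-1}\dot G]\ \ x\perp\dot y.$$
\end{enumerate}
\end{lemma}

\begin{proof}
As $2^{|J|}\leq\theta<\tau$, we may pass to a subsequence and assume that the closed sets $J_n=e_\xi^{-1}[Z_n]$ do not depend on $\xi$.
They increase to $J$. We will find roots $r_s$ of $\tau$, for $s\in\omega^{<\omega}$, such that
\begin{enumerate}
\item[(a)] $r_s\subset r_{s\conc l}$ and $J_{|s|+l}\subset\dom(r_{s\conc l})$ for all $l\in\omega$;
\item[(b)] for each $s$, the sets $\ran(r_{s\conc l}\setminus r_s)$ for $l\in\omega$ are pairwise disjoint.
\end{enumerate}
Let $r_\emptyset$ be any root. Given $r_s$ and $r_{s\conc l'}$ for $l'<l$, there are $\tau$ many $\xi$ such that $r_s\subset e_\xi$ and
$e_\xi[J\setminus\dom(r_s)]$ misses $\bigcup_{l'<l}\ran(r_{s\conc l'})$. Since $|Z_{|s|+l}|^{|J|}<\tau$, among them there is a set $E$ of size $\tau$ on which
$e_\xi\rest J_{|s|+l}$ is constant. Let $r_{s\conc l}$ be a root of $E$.

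Let $S\subset Z$ be a small closed set containing the ranges of all the $r_s$. Let $\dot e$ name the function $e=\bigcup_nr_{z\rest n}$, where
$z\in\omega^\omega$ is the Cohen real. For each $n$, the function $e$ agrees with some $e_\xi$ on the closed set $J_n$. Any two conditions of $\bP(J)$ lie
in a single $\bP(J_n)$, so $e$ is an embedding. In $V[z]$ it is an isomorphism of $\bP(J)$ onto a complete suborder of $\bP$, by the remark following
Lemma~\ref{complete}. Since $G$ is generic over $V[z]$, the first item follows.

For the second item, let $(s,q)\in\bC\times\bP$; we look for an extension forcing the conclusion. Take a small closed set $B$ such that $q\in\bP(B)$ and
$\dot y$ is a $\bP(B)$-name. As $r_s$ is a root, there is an index $\xi$ for which the hypothesis holds, $r_s\subset e_\xi$, and
$e_\xi[J\setminus\dom(r_s)]\cap B=\emptyset$. Put $A=e_\xi[J]$, and note that
\begin{equation}
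\label{trace}
A\cap B\subset\ran(r_s).
\end{equation}
There are a condition $p\leq q$ in $\bP(A\cup B)$, a $\bP(J)$-name $\dot x$ and a number $n$ such that
\begin{equation}
\label{forced}
p\Vdash e_\xi(\dot x)\in e_\xi(\dot\cX)\ \text{ and }\ e_\xi(\dot x)\cap\dot y\subset n.
\end{equation}
By Lemma~\ref{complete}, the first of these two statements is forced already by $p\rest A$.

Let $D$ be the finite set of points mentioned in $p$. By (a) and (b) there is $l$ such that $e_\xi^{-1}[D]\subset\dom(r_{s\conc l})$ and
$\ran(r_{s\conc l}\setminus r_s)\cap D=\emptyset$. Define $\pi:D\to T$ to be the identity on $D\cap B$ and $r_{s\conc l}\circ e_\xi^{-1}$ on $D\cap A$.
The two prescriptions agree by~(\ref{trace}). The map $\pi$ is injective on $D\cap A$, and each point which it moves is sent outside $D$; so $\pi$ is injective.

Also, $\pi$ sends points of one fiber to points of one fiber. For two points of $A$ this holds because $r_{s\conc l}$ is part of an embedding. If $i\in D\cap A$
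and $j\in D\cap B$ share a fiber, then its base point lies in $A\cap B$. By~(\ref{trace}) this base point is fixed by $r_{s\conc l}\circ e_\xi^{-1}$, and so $\pi(i)$
stays in the fiber. It follows that $p^*=\pi(p)$ is a condition. It extends both $\pi(p\rest A)$ and $p\rest B$, and $p\rest B\leq q$.

We claim that $(s\conc l,p^*)$ is as required. Let $(z,G)$ be generic below it, and put $\phi=e\circ e_\xi^{-1}:A\to T$. This map agrees with $\pi$ on $D\cap A$
and is the identity on $A\cap B$. The filter $H=\phi^{-1}G$ is $\bP(A)$-generic over $V$ and contains $p\rest A$. So the set
$x=e_\xi(\dot x)[H]=\dot x[e^{-1}G]$ belongs to $\dot\cX[e^{-1}G]$. It remains to show that $x\cap\dot y[G]\subset n$. This needs an argument, since
$\phi$ may send infinitely many points of $A\setminus B$ into $B$.

Suppose that $k\geq n$ belongs to both sets. Choose $u\in H$ below $p\rest A$ forcing $k\in e_\xi(\dot x)$, and $v\in G\rest B$ below $p\rest B$ forcing
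$k\in\dot y$. The restrictions of $u$ and $v$ to $A\cap B$ both belong to $G$, so they have a common extension $w\in G\rest(A\cap B)$. Consider the assignment
which gives the variable with index $i$ the value $a_{\phi(i)}$ if $i\in A$, and the value $a_i$ if $i\in B$. It is well defined, and it satisfies
$$u^0\cup v^0\cup w^0\cup p^0,$$
because $\phi(u)$, $v$, $w$ and $p^*$ belong to $G$. The assignment may give the same value to two variables, but all we need is that this finite set of clauses is
satisfiable. Its saturation, together with the function
$$w^1\cup u^1\rest(A\setminus B)\cup v^1\rest(B\setminus A),$$
is a condition in $\bP(A\cup B)$. It extends $w$, and hence $u$ and $v$. It extends $p$ as well, since it contains $p^0$ and lies below $p\rest A$ and $p\rest B$.
But it forces $k\in e_\xi(\dot x)\cap\dot y$, contrary to~(\ref{forced}).
\end{proof}

The proof used that the Cohen real chooses among infinitely many alternatives at each step. To close the section, we show that some lack of compactness is
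unavoidable. The following ZFC result, which will not be used later, is an analogue for mad families of Brian's theorem on partitions \cite{brian:spectrum}.

\begin{lemma}
\label{compact}
Suppose that $\nu\in\spec$, and that the countable power of a discrete space of size $\nu$ is partitioned into $\lambda$ nonempty compact sets. Then $\lambda\in\spec$.
\end{lemma}

\begin{proof}
Let $\cA$ be a mad family of size $\nu$, and take $L=\cA\cup\{\{k\}:k\in\omega\}$ as the discrete space. Compact subsets of $L^\omega$ have finite projections, so
$\lambda\geq\nu$. Let $D\subset\omega^\omega$ be the countable set of eventually zero sequences. For a piece $K$ of the partition and $n\in\omega$, let $D^K_n$ consist of
those $d\in D$ for which there is $f\in K$ such that for all $l<n$ we have $d(l)\in f(l)$, and $d(l)\geq n$ if $f(l)\in\cA$. These sets are infinite and decrease with $n$.
Say that an infinite set $X\subset D$ \emph{converges to} $K$ if it is almost contained in each $D^K_n$.

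Sets converging to distinct pieces $K,K'$ are almost disjoint. Indeed, for some $n_0$ the finite sets $\{f\rest n_0:f\in K\}$ and $\{f\rest n_0:f\in K'\}$ are disjoint.
If $n\geq n_0$ bounds the intersection of any two distinct members of $L$ occurring in them, then $D^K_n\cap D^{K'}_n=\emptyset$. Moreover, every infinite subset of $D$ has a
subset converging to some piece. To find it, thin the set out diagonally so that each coordinate is eventually constant or tends to infinity inside a member of $\cA$.

It is now enough to find, for each $K$, a nonempty almost disjoint family of size $\leq\nu$ which is maximal among the sets converging to $K$. If the sets $D_n^K$ are eventually
equal modulo finite, one set will do. Otherwise, after passing to a subsequence and making finite changes, the differences $D^K_n\setminus D^K_{n+1}$ are infinite and partition
$D^K_0$. After finite changes, $\cA$ contains a partition $\{b_n:n\in\omega\}$ of $\omega$. Map $\omega$ bijectively onto $D^K_0$ so that $b_n$ goes to $D^K_n\setminus D^K_{n+1}$.
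The images of the other members of $\cA$ form the desired family.
\end{proof}

\begin{corollary}
Suppose that $0^\sharp$ does not exist, $\nu\in\spec$ has countable cofinality, and $\omega^\omega$ can be partitioned into at most $\nu^+$ compact sets. Then $\nu^+\in\spec$.
\end{corollary}

\begin{proof}
By the covering lemma, $\nu^\omega$ is covered by $\nu^+$ Polish subspaces. Brian \cite{brian:polish} proved that if $0^\dagger$ does not exist, then a completely metrizable
space covered by $\lambda$ Polish subspaces can be partitioned into at most $\lambda$ Polish subspaces. Here each piece is zero-dimensional, and so homeomorphic to a closed subset of
$\omega^\omega$. Thus $\nu^\omega$ is partitioned into at most $\nu^+$ compact sets. As $\cf(\nu)=\omega$, it cannot be covered by $\nu$ of them. Apply Lemma~\ref{compact}.
\end{proof}

\section{The spectrum theorems}

We prove Theorem~\ref{t3} first. In view of Lemma~\ref{easy}, we must show that a cardinal $\lambda\notin C$ with $\theta<\lambda<\chi$ is forced out of the spectrum. Let
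$\langle\dot x_\eta:\eta\in\lambda\rangle$ be names which the largest condition forces to be infinite and pairwise almost disjoint. By mixing with the generic sets of a fiber of size $\chi$, every
almost disjoint family of size $\lambda$ in the extension has such a sequence of names. We will produce an infinite set almost disjoint from all its members.

For each $\eta$ fix an infinite small closed set $A_\eta$ with $|A_\eta\cap I|=|A_\eta|$ such that $\dot x_\eta$ is a $\bP(A_\eta)$-name. Let $U=\bigcup_\eta A_\eta$. This is a closed set of size at most $\lambda$.

\begin{lemma}
\label{tau}
There is a regular cardinal $\tau$ such that $\theta<\tau\leq\lambda$, $C\cap[\tau,\lambda]=\emptyset$, and every closed set of size $<\tau$ is the union of closed sets
$Z_0\subset Z_1\subset\dots$ with $|Z_n|^\kappa<\tau$ for all $\kappa<\theta$.
\end{lemma}

\begin{proof}
Let $\nu=\sup(C\cap\lambda)$. If $\nu=\lambda$, then $\lambda$ is a limit of $C$ outside $C$. So it is inaccessible, and $\tau=\lambda$ works. Otherwise let $\tau=\nu^+$. Either $\nu$ is regular,
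or $\nu\in C$ and $\nu^+\notin C$. In both cases $\cf(\nu)\geq\theta$ or $\cf(\nu)=\omega$. If $\cf(\nu)\geq\theta$ then $\nu^{<\theta}=\nu$, and a constant sequence works. If $\cf(\nu)=\omega$,
use closed sets of size $<\nu$.
\end{proof}

Fix such a $\tau$. A pair $(A_\eta,\dot x_\eta)$, together with the poset $\bP(A_\eta)$, is coded by a small structure. So these pairs have at most $2^{<\theta}=\theta$ isomorphism types.
Hence there are a small closed set $J$, a $\bP(J)$-name $\dot x$, distinct ordinals $\eta_\xi$ for $\xi\in\tau$, and embeddings $e_\xi$ of $J$ onto $A_{\eta_\xi}$ with
$e_\xi(\dot x)=\dot x_{\eta_\xi}$.

Let $Y_\delta=\bigcup_{\xi<\delta}\ran(e_\xi)$. If $\delta\in\tau$ has cofinality $\theta$, then $\ran(e_\delta)\cap Y_\delta\subset Y_{\delta'}$ for some $\delta'<\delta$. By Fodor's lemma
and $2^{|J|}<\tau$, there are a set $E\subset\tau$ of size $\tau$, a closed set $Y\subset U$ of size $<\tau$, and a closed set $N\subset J$ such that
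\begin{enumerate}
\item[(i)] $e_\xi^{-1}[Y]=N$ for all $\xi\in E$;
\item[(ii)] the sets $e_\xi[J\setminus N]$ for $\xi\in E$ are pairwise disjoint.
\end{enumerate}
The fibers of size $<\tau$ which meet $Y$ contain fewer than $\tau$ points altogether, and no fiber has size in $[\tau,\lambda]$. By (ii), after discarding fewer than $\tau$ indices we also have
\begin{enumerate}
\item[(iii)] if $\xi\in E$, then every fiber meeting both $Y$ and $e_\xi[J\setminus N]$ has size $>\lambda$.
\end{enumerate}

There are now three kinds of points in $J$. The lower points outside $N$ will be moved to unused coordinates, as in the classical argument. The points of $N$ will be placed by the Cohen real.
The upper points outside $N$ will be replaced by a single unused iterand. Let $J'=N\cup(J\cap I)$, a closed set.

For each fiber $I_c$ of size $>\lambda$ which meets $Y$, fix an injection $f_c:J\to I_c\setminus U$. Let $J''$ be the closed set of lower points of $J$ whose base point is not in $N$. Since
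$\chi$ many fibers miss $U$ and all fibers have size at least $\theta$, there is an embedding $f$ of $J''$ into fibers missing $U$. For $\xi\in E$ and $i\in J'$ put
$$e'_\xi(i)=\begin{cases}
e_\xi(i)&\text{if }i\in N,\\
f(i)&\text{if }i\in J'',\\
f_c(i)&\text{otherwise, where }e_\xi(i)\in I_c.
\end{cases}$$
The last case makes sense by (i) and (iii). All these maps take values in the closed set $Z=Y\cup\ran(f)\cup\bigcup_c\ran(f_c)$, which has size $<\tau$.

Let $\dot Q$ be the $\bP(J')$-name for $Q(J/J')$. We use the following well known fact; see for example \cite{tall}.

\begin{fact}
A finite support iteration of $\sigma$-centered posets of length $<\fc^+$ is $\sigma$-centered.
\end{fact}

Since $J'$ has $|J|$ many lower points, $\bP(J')$ forces $\fc\geq|J|$. So it forces that $\dot Q$ is $\sigma$-centered. In the $\bP(J')$-extension, regard $\dot x$ as a $Q$-name, and for $u\in Q$ let
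$$X_u=\{k\in\omega:u\not\Vdash k\notin\dot x\},\qquad\cX_u=\{X_v:v\leq u\}.$$
If $y\subset\omega$ belongs to a larger model, then over that model $v$ forces $\dot x\cap y\subset n$ if and only if $X_v\cap y\subset n$. Consequently,
\begin{equation}
\label{criterion}
Q\Vdash\dot x\perp y\quad\text{if and only if}\quad\forall u\in Q\ \exists X\in\cX_u\ \ X\perp y.
\end{equation}
The underlying set of $Q$ lies in $V$, so for each of its elements $u$ we have a $\bP(J')$-name $\dot\cX_u$.

\begin{lemma}
\label{moved}
Each $e'_\xi$ is an embedding of $J'$. For every $\eta\in\lambda$, all but a small set of $\xi\in E$ satisfy, for every $u$,
$$\bP\Vdash\exists X\in e'_\xi(\dot\cX_u)\ \ X\perp\dot x_\eta.$$
\end{lemma}

\begin{proof}
Suppose that $B\subset U$ is a closed set missing $e_\xi[J\setminus N]$. Let $\sigma$ be the map on $B\cup e_\xi[J']$ which is the identity on $B$ and $e'_\xi\circ e_\xi^{-1}$ on $e_\xi[J']$.
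It fixes the closed set $B\cup e_\xi[N]\subset U$, which contains every upper point of its domain. It sends the remaining lower points injectively outside $U$, and it respects memories.
The order of $\bP$ refers only to inclusion between sets of clauses and to restrictions to memories of upper points. Hence $\sigma$ is an embedding. Taking $B=\emptyset$, we see that
$e'_\xi$ is an embedding.

Now fix $\eta$. By (ii), all but a small set of $\xi\in E$ satisfy $\eta_\xi\neq\eta$ and $e_\xi[J\setminus N]\cap A_\eta=\emptyset$. For such $\xi$ it is forced that
$e_\xi(\dot x)\perp\dot x_\eta$. By the proof of Lemma~\ref{factor}, the poset $\bP(A_{\eta_\xi}\cup A_\eta)$ is equivalent to $\bP(e_\xi[J']\cup A_\eta)*e_\xi(\dot Q)$.
So by~(\ref{criterion}), the poset $\bP(e_\xi[J']\cup A_\eta)$ forces that some member of $e_\xi(\dot\cX_u)$ is almost disjoint from $\dot x_\eta$. Apply the embedding $\sigma$ with $B=A_\eta$.
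\end{proof}

By Lemma~\ref{tau}, Lemma~\ref{limit} applies to the embeddings $\langle e'_\xi:\xi\in E\rangle$ of $J'$ into $Z$. Let $S$ and $\dot e$ be the result.
Choose a fiber missing $U\cup Z$, and let $i^*$ be its base point. The poset $\bP(\{i^*\})$ is equivalent to $\bC$, and
$$\bP(U\cup Z\cup\{i^*\})\cong\bP(\{i^*\})\times\bP(U\cup Z).$$

Let $G\subset\bP$ be generic. The set $a_{i^*}$ yields a real $z$ such that the pair $(z,G\rest(U\cup Z))$ is generic for $\bC\times\bP(U\cup Z)$. Put $e=\dot e[z]$ and $H=e^{-1}G$.
The conclusions of Lemma~\ref{limit} for the names $\dot y=\dot x_\eta$ involve only this complete suborder of $\bC\times\bP$. Therefore $H$ is $\bP(J')$-generic over $V$ and, by Lemma~\ref{moved},
\begin{equation}
\label{all}
\forall\eta\in\lambda\ \forall u\ \exists X\in\dot\cX_u[H]\ \ X\perp\dot x_\eta[G].
\end{equation}

The set $S^*=S\cup\{i^*\}$ is small and closed, and $H\in V[G\rest S^*]$. In this model $Q=\dot Q[H]$ is a small $\sigma$-centered poset. There are $\chi$ many upper points $t$ with
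$m(t)=S^*$ and $Q_t$ isomorphic to $Q$ in $V[G\rest S^*]$; choose one outside $U$. It provides a filter $g\subset Q$, which by Lemma~\ref{factor} is generic over $V[G\rest(S^*\cup U)]$.
The set $x^*=\dot x[H*g]$ is infinite, because $H*g$ is $\bP(J)$-generic over $V$. By~(\ref{criterion}) and~(\ref{all}), it is almost disjoint from every $\dot x_\eta[G]$.
So the family is not maximal, and Theorem~\ref{t3} is proved.

For Theorem~\ref{t2}, admissibility is necessary by the results recalled in the introduction, since ccc forcing preserves cardinals and cofinalities. It is sufficient by Theorem~\ref{t3}, whose
other assumptions hold automatically when $\theta=\aleph_1$. In this case the upper points may be left out altogether. They were used to destroy mad families of size $<\theta$, of which there are none,
and to supply the filter $g$; without upper points $J'=J$ and $Q$ is trivial. So the product $\bH$ itself forces $\spec=C$. Theorem~\ref{t1} is the instance
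$C=\{\aleph_1,\aleph_\omega,\aleph_{\omega+2}\}$.

\begin{thebibliography}{10}

\bibitem{blass}
A.~Blass, Simple cardinal characteristics of the continuum, in \emph{Set Theory of the Reals}, Israel Math. Conf. Proc. 6 (1993), 63--90.

\bibitem{brendle}
J.~Brendle, Mad families and iteration theory, in \emph{Logic and Algebra}, Contemp. Math. 302 (2002), 1--31.

\bibitem{brian:polish}
W.~Brian, Covering versus partitioning with Polish spaces, \emph{Fund. Math.} 260 (2023).

\bibitem{brian:spectrum}
W.~Brian, The Borel partition spectrum at successors of singular cardinals, \emph{Proc. Amer. Math. Soc.} 152 (2024).

\bibitem{hechler}
S.~H. Hechler, Short complete nested sequences in $\beta N\setminus N$ and small maximal almost-disjoint families,
\emph{General Topology Appl.} 2 (1972), 139--149.

\bibitem{jech}
T.~Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{schembecker}
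L.~Schembecker, Mad spectra and the failure of SCH, arXiv:2612.42363.

\bibitem{shelah}
S.~Shelah, Special subsets of ${}^{\cf(\mu)}\mu$, Boolean algebras and Maharam measure algebras, \emph{Topology Appl.} 99 (1999), 135--235.

\bibitem{ss}
S.~Shelah and O.~Spinas, Mad spectra, \emph{J. Symbolic Logic} 80 (2015), 901--916.

\bibitem{tall}
F.~D. Tall, $\sigma$-centred forcing and reflection of (sub)metrizability, \emph{Proc. Amer. Math. Soc.} 121 (1994), 299--306.

\end{thebibliography}

\end{document}
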